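# The Heisenberg Kakeya maximal inequality by counting four-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the $L^3$ Kakeya maximal inequality in the first Heisenberg group, due to Fässler, Pinamonti and Wald. The proof includes the Wolff-type estimate for parabolas on which their argument rests. We derive that estimate from one inequality about four quadratic polynomials, the nonnegativity of a sum of squares, and Cauchy–Schwarz. No incidence theorem is used, and the loss $\delta^{-\varepsilon}$ is replaced by a power of $\log(1/\delta)$.

## 1. Introduction

The Heisenberg group $\mathbb H^1$ is $\mathbb R^3$ with the product
$$x\cdot x'=\big(x_1+x_1',\ x_2+x_2',\ x_3+x_3'+\tfrac12(x_1x_2'-x_2x_1')\big)$$
and the Korányi metric $d(x,y)=\|y^{-1}\cdot x\|$, where $\|x\|=((x_1^2+x_2^2)^2+16x_3^2)^{1/4}$. Left translations and rotations about the $x_3$-axis preserve both $d$ and Lebesgue measure $|\cdot|$. A closed ball $B(x,\rho)$ has measure $c\rho^4$. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$.

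For $0<\delta<1$ and $y\in\mathbb H^1$, the $\delta$-tube with direction $e\in S^1$ is
$$T_\delta(y,e)=\{y\cdot(te,0)\cdot z:\ |t|\le\tfrac12,\ \|z\|\le\delta\}.$$
The Heisenberg Kakeya maximal function is
$$M_\delta F(e)=\sup_{y\in\mathbb H^1}\frac1{|T_\delta(y,e)|}\int_{T_\delta(y,e)}|F|.$$

**Theorem 1.** *For all $0<\delta<1$ and $F\in L^3(\mathbb H^1)$,*
$$\|M_\delta F\|_{L^3(S^1)}\lesssim \delta^{-1/3}\big(\log\tfrac2\delta\big)^{8/3}\,\|F\|_{L^3(\mathbb H^1)}.\tag{1}$$
*Moreover, if $T_1,\dots,T_N$ are $\delta$-tubes with $\delta^2$-separated directions, then*
$$\int_{\mathbb H^1}\Big(\sum_i\mathbf 1_{T_i}\Big)^{3/2}\lesssim\big(\log\tfrac2\delta\big)^{7/2}\,\delta^3N.\tag{2}$$

The difficulty lies in the following planar estimate.

**Theorem 2.** *Let $0<h<1$ and $L=1+\log(1/h)$. For $1\le i\le N$ let $f_i(s)=\frac12a_is^2+b_is+c_i$, where $|a_i|,|b_i|,|c_i|\le20$ and $|a_i-a_j|\ge h$ for $i\ne j$. Put*
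$$S_i=\{(s,u):|s|\le1,\ |u-f_i(s)|\le h\},\qquad \mu=\sum_i\mathbf 1_{S_i}.$$
*Then*
$$\int_{\mathbb R^2}\mu^{3/2}\lesssim L^{7/2}\,hN.$$

### Previous results

Fässler, Pinamonti and Wald [FPW] proved (1) and (2) with $C_\varepsilon\delta^{-\varepsilon}$ in place of the logarithmic factors. They showed that the exponents $3$ and $-1/3$ are sharp, and recovered Liu's theorem [L] that Heisenberg Kakeya sets have Hausdorff dimension at least $3$. They project tubes to neighbourhoods of parabolas and then quote Theorem 2, with loss $h^{-\varepsilon}$, from Pramanik, Yang and Zahl [PYZ].

Theorem 2 is the analogue for parabolas of Wolff's circular maximal theorem [W1]. The known geometric proofs of such estimates first bound the number of rich tangency rectangles, and then pass from that bound to the $L^{3/2}$ inequality. The first stage has been carried out in three ways:

- by cuttings of arrangements, in [W2], which with [S] simplifies [W1];
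- by polynomial partitioning, in [Z1] and [Z2];
- by perturbing tangencies into lenses and applying the theorem of Marcus and Tardos [MT], in [PYZ].

The second stage uses induction on scales in [S], and a separate $L^2$ argument inside each rectangle in [PYZ]. The recent bilinear version of (2) by Galanos [Ga] also rests on a tangency rectangle bound.

### What is new

The contribution of this paper is the proof of Theorem 2 in Sections 2 and 3, which replaces both stages by a single count. We form a graph on the parabolas and weight each edge by an area of intersection. Call a four-cycle degenerate if two consecutive edges represent intersections at nearly the same place. A sum of squares shows that degenerate cycles carry a fraction $\gtrsim1/L$ of the weight of all four-cycles. Degenerate cycles are easy to count, and Cauchy–Schwarz finishes the proof.

The argument needs no tangency rectangles, cell decomposition, lens cutting, random sampling, induction or Fourier analysis. The logarithmic bounds are a by-product, and we do not claim that their exponents are optimal. The theorems of [PYZ] and [Z2] cover much more general curves, which Theorem 1 does not require.

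Several ideas are borrowed. Bounding a signed count of four-cycles by a sum of squares goes back to Pinchasi and Radoičić [PR], and was developed, for orderings of finite sets, in [MT] and [JJMT]. A close combinatorial relative of our count is in [GMNPTV, Section 5], where an increasing four-cycle of an edge-ordered graph gives opposite weighted contributions to its two diagonals. Expanding into pairwise intersections is Córdoba's method [C], and sorting pairs by distance and degree of tangency is due to Kolasa and Wolff [KW]. The projection in Section 4 is that of [FPW]. No result of these papers is assumed below.

## 2. Four quadratics

**Lemma 3.** *Let $\theta,r>0$. For $n\in\mathbb Z/4\mathbb Z$ let*
$$p_n(s)=\alpha_n(s-t_n)^2+\gamma_n,\qquad \theta\le\alpha_n\le2\theta,\qquad|\gamma_n|\le\theta r^2/4,$$
*and put $d_n=t_{n+1}-t_n$. Suppose that $p_1+p_3=p_2+p_4$ and that $|d_n|>r$ for every $n$. Then the products $d_1d_3$ and $d_2d_4$ have opposite signs, and the negative one is at least three times as large in absolute value as the positive one.*

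*Proof.* The linear functional $As^2+Bs+C\mapsto At_1t_3+\frac12B(t_1+t_3)+C$ sends $p_n$ to $\alpha_n(t_1-t_n)(t_3-t_n)+\gamma_n$. Applying it to $p_1+p_3=p_2+p_4$ gives
$$|\alpha_2d_1d_2+\alpha_4d_3d_4|\le\theta r^2.$$
Both $|d_1d_2|$ and $|d_3d_4|$ exceed $r^2$, so $d_1d_2$ and $d_3d_4$ have opposite signs. Also $|d_1d_2|\le2|d_3d_4|+r^2\le3|d_3d_4|$, and likewise $|d_3d_4|\le3|d_1d_2|$. The hypotheses are invariant under the shift $n\mapsto n+1$, so
$$\frac{d_1d_2}{d_3d_4}\in[-3,-\tfrac13]\qquad\text{and}\qquad\frac{d_2d_3}{d_4d_1}\in[-3,-\tfrac13].$$
In particular $d_1d_2d_3d_4<0$. Shifting the indices if necessary, assume $d_1d_3>0>d_2d_4$. Multiplying the two ratios shows that $\rho=|d_2/d_4|$ lies in $[\frac13,3]$. Since $d_1+d_2+d_3+d_4=0$,
$$4d_1d_3\le(d_1+d_3)^2=(d_2+d_4)^2=(\rho+\rho^{-1}-2)\,|d_2d_4|\le\tfrac43|d_2d_4|.\qquad\square$$

## 3. Proof of Theorem 2

Number the polynomials so that $a_1<\dots<a_N$, and note that $N\lesssim1/h$. For $i<j$, complete the square:
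$$f_j(s)-f_i(s)=\alpha_{ij}(s-t_{ij})^2+\gamma_{ij}.$$
Here $\alpha_{ij}=\frac12(a_j-a_i)\in[h/2,20]$, and so $|t_{ij}|,|\gamma_{ij}|\lesssim1/h$. The *type* of $(i,j)$ is the pair $(\theta,r)$ of integer powers of $2$ defined by
$$\theta\le\alpha_{ij}<2\theta,\qquad \theta r^2/16<|\gamma_{ij}|+2h\le\theta r^2/4.\tag{3}$$
We have $h\lesssim\theta\lesssim1$ and $h^{1/2}\lesssim r\lesssim1/h$, so $O(L^2)$ types occur.

Fix one of these types and a number $\lambda\ge1$. Let $E=\{\mu\le\lambda\}$, and define
$$w_{ij}=\begin{cases}|S_i\cap S_j\cap E|&\text{if $i<j$ and $(i,j)$ has type $(\theta,r)$,}\\0&\text{otherwise.}\end{cases}$$
We shall prove that
$$\sum_{i,j}w_{ij}\lesssim(L\lambda)^{1/2}hN.\tag{4}$$
This implies the theorem. Indeed, $|S_i|=4h$, so summing (4) over the types gives $\int_E\mu^2\lesssim L^{5/2}\lambda^{1/2}hN$. Hence
$$\int_{\{\lambda/2<\mu\le\lambda\}}\mu^{3/2}\lesssim L^{5/2}hN,$$
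and we sum over the $O(L)$ values $\lambda=1,2,4,\dots$ not exceeding $2N$.

In the sums below, terms containing a zero weight are omitted.

### Step 1. Two bounds on the weights

We claim that for all $i,j$ and all $t\in\mathbb R$,
$$w_{ij}\lesssim\frac{h^2}{\theta r},\tag{5}$$
$$\sum_{l:\,|t_{il}-t|\le r}w_{il}\le8\lambda hr,\qquad\sum_{k:\,|t_{kj}-t|\le r}w_{kj}\le8\lambda hr.\tag{6}$$

Let $(i,j)$ have type $(\theta,r)$. The set $S_i\cap S_j$ lies over
$$J=\{s:\ |\alpha_{ij}(s-t_{ij})^2+\gamma_{ij}|\le2h\},$$
and $J\subset[t_{ij}-r,t_{ij}+r]$ by (3). There are two cases.

- If $|\gamma_{ij}|\le4h$, then $\theta r^2\lesssim h$, so $|J|\le2r\lesssim h/(\theta r)$.
- If $|\gamma_{ij}|>4h$, then on $J$ we have $\alpha_{ij}(s-t_{ij})^2\ge|\gamma_{ij}|-2h\gtrsim\theta r^2$, and hence $|(f_j-f_i)'|\gtrsim\theta r$. Since $J$ consists of at most two intervals, again $|J|\lesssim h/(\theta r)$.

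As $w_{ij}\le2h|J|$, this proves (5).

The sets $S_i\cap S_l\cap E$ in the first sum of (6) all lie in $S_i\cap\{|s-t|\le2r\}$, which has area $8hr$. By the definition of $E$, no point belongs to more than $\lambda$ of them. This proves the first bound in (6), and the second follows in the same way.

### Step 2. Degenerate cycles

A *cycle* is a quadruple $q=(i,j,k,l)$, repetitions allowed, with nonzero weight
$$w(q)=w_{ij}\,w_{kj}\,w_{kl}\,w_{il}.$$
For a cycle put $(t_1,t_2,t_3,t_4)=(t_{ij},t_{kj},t_{kl},t_{il})$ and $d_n=t_{n+1}-t_n$, with indices modulo $4$. Call it *degenerate* if $|d_n|\le r$ for some $n$. Let $Q$ be the total weight of all cycles and $Q_0$ that of the degenerate ones. Finally, let
$$W=\sum_{i,j,l}w_{ij}w_{il}+\sum_{i,j,k}w_{ij}w_{kj}.$$

Consider the cycles with $|d_1|=|t_{kj}-t_{ij}|\le r$. Bound $w_{kl}$ by (5), and then sum $w_{kj}$ over $k$ by (6). What remains is $\sum_{i,j,l}w_{ij}w_{il}\le W$.

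For the cycles with $|d_2|=|t_{kl}-t_{kj}|\le r$, bound $w_{il}$ by (5) and sum $w_{kl}$ over $l$ by (6). What remains is $\sum_{i,j,k}w_{ij}w_{kj}\le W$.

The cases of $d_3$ and $d_4$ follow by exchanging $j$ with $l$, and $i$ with $k$, respectively. Therefore
$$Q_0\lesssim\frac{h^2}{\theta r}\cdot\lambda hr\cdot W=\frac{\lambda h^3}{\theta}\,W.\tag{7}$$

### Step 3. Degenerate cycles control all cycles

Define an odd function by
$$\kappa(t)=\begin{cases}\operatorname{sgn}(t)\,|t|^{-1/L}&\text{if }|t|>r,\\0&\text{if }|t|\le r.\end{cases}$$
Since $r\gtrsim h^{1/2}$ and $h^{-1/L}\le 3$, we have $|\kappa|\lesssim1$. Expanding the squares and using that $\kappa$ is odd gives
$$\sum_{i,k}\Big(\sum_jw_{ij}w_{kj}\,\kappa(t_{kj}-t_{ij})\Big)^2=-\sum_qw(q)\,\kappa(d_1)\kappa(d_3),$$
$$\sum_{j,l}\Big(\sum_iw_{ij}w_{il}\,\kappa(t_{il}-t_{ij})\Big)^2=-\sum_qw(q)\,\kappa(d_2)\kappa(d_4).$$
Thus, with $K(q)=\kappa(d_1)\kappa(d_3)+\kappa(d_2)\kappa(d_4)$,
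$$\sum_qw(q)K(q)\le0.\tag{8}$$

Suppose that $q$ is not degenerate. By (3), Lemma 3 applies to
$$p_1=f_j-f_i,\qquad p_2=f_j-f_k,\qquad p_3=f_l-f_k,\qquad p_4=f_l-f_i.$$
It gives $\{d_1d_3,\ d_2d_4\}=\{X,-Y\}$ with $0<3X\le Y$. Also $Y\lesssim h^{-2}$, because $|t_n|\lesssim1/h$. Hence
$$K(q)=X^{-1/L}-Y^{-1/L}\ge(3^{1/L}-1)\,Y^{-1/L}\gtrsim\frac1L.$$
For degenerate cycles we use $|K(q)|\lesssim1$. So (8) gives $(Q-Q_0)/L\lesssim Q_0$, and therefore
$$Q\lesssim L\,Q_0.\tag{9}$$

### Step 4. Cauchy–Schwarz

By (3), the sum $\sum_iw_{ij}w_{il}$ vanishes unless $|a_j-a_l|\le2\theta$. The $a_j$ are $h$-separated and $\theta\gtrsim h$, so there are $O(N\theta/h)$ such pairs $(j,l)$. Hence
$$\Big(\sum_{j,l}\sum_iw_{ij}w_{il}\Big)^2\lesssim\frac{N\theta}h\sum_{j,l}\Big(\sum_iw_{ij}w_{il}\Big)^2=\frac{N\theta}h\,Q.$$
The other half of $W$ is bounded in the same way, using the pairs $(i,k)$. With (9) and (7) we obtain
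$$W^2\lesssim\frac{N\theta}h\,Q\lesssim L\lambda h^2N\,W,$$
so $W\lesssim L\lambda h^2N$. Finally,
$$\Big(\sum_{i,j}w_{ij}\Big)^2\le N\sum_i\Big(\sum_jw_{ij}\Big)^2\le NW\lesssim L\lambda h^2N^2.$$
This is (4), and Theorem 2 is proved. $\square$

## 4. Proof of Theorem 1

Put $h=\delta^2$, so that $L=1+\log(1/h)$ is comparable to $\log(2/\delta)$.

### Tubes lie over parabolas

Use the measure-preserving coordinates $(s,u,v)=(x_2,\ x_3+\frac12x_1x_2,\ x_1)$. In them the product is
$$(s,u,v)\cdot(s',u',v')=(s+s',\ u+u'+vs',\ v+v'),$$
and points of $B(0,\rho)$ satisfy $|s|,|v|\le\rho$ and $|u|\le\rho^2/2$.

Let $e=(e_1,e_2)$ lie in the quarter circle $|e_1|\le e_2$, and put $a=e_1/e_2\in[-1,1]$. The point $(te,0)$ has new coordinates $(\xi,\frac12a\xi^2,a\xi)$, where $\xi=te_2$. So if $y=(s_0,u_0,v_0)$, the points $y\cdot(te,0)$ have the form $(s,f(s),f'(s))$ with
$$f(s)=u_0+v_0(s-s_0)+\tfrac12a(s-s_0)^2.$$
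Multiplying such a point on the right by $(s_1,u_1,v_1)\in B(0,\delta)$ gives
$$\big(s+s_1,\ \ f(s+s_1)+u_1-\tfrac12as_1^2,\ \ f'(s+s_1)+v_1-as_1\big).$$
Therefore
$$T_\delta(y,e)\subset\{(s,u,v):\ |u-f(s)|\le h,\ |v-f'(s)|\le2\delta\}.\tag{10}$$

### Proof of (2)

Let $T_i$ have centre $y_i$, and put $m=\sum_i\mathbf 1_{T_i}$. After splitting the tubes into four families and rotating, we may assume that all directions lie in the quarter circle above. The corresponding numbers $a_i$ are $h$-separated, since $a=\cot\varphi$ for $e=(\cos\varphi,\sin\varphi)$ and $|\cot'|\ge1$.

If $T_i$ meets $B(0,1)$, then $\|y_i\|\le3$, so its polynomial $f_i$ has $|a_i|\le1$, $|b_i|\le6$ and $|c_i|\le18$. Let $\mu$ be the function in Theorem 2 for these polynomials. By (10), the function $m_0=m\mathbf 1_{B(0,1)}$ satisfies
$$m_0(s,u,v)\le\mu(s,u),\qquad\int m_0(s,u,v)\,dv\le4\delta\,\mu(s,u).$$
Thus $\int m_0^{3/2}\le4\delta\int\mu^{3/2}$, and Theorem 2 gives the case $z=0$ of
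$$\int_{B(z,1)}m^{3/2}\lesssim L^{7/2}\delta^3\,\#\{i:\ d(y_i,z)\le3\}.$$
Left translations map tubes to tubes with the same direction, so this holds for every $z\in\mathbb H^1$. Integrating in $z$ gives (2).

### Proof of (1)

The measure of $T_\delta(y,e)$ does not depend on $y$ or $e$. Its core segment is isometric to a unit interval, so the tube contains $\gtrsim1/\delta$ disjoint balls of radius $\delta/3$. Hence $|T_\delta(y,e)|\gtrsim\delta^3$.

Normalize $\|F\|_3=1$. Hölder's inequality gives $M_\delta F\le C/\delta$ for an absolute $C\ge1$. For fixed $y$, the average of $|F|$ over $T_\delta(y,e)$ is continuous in $e$, as one sees by approximating $F$ in $L^3$ by continuous functions. So $M_\delta F$ is lower semicontinuous, and in particular measurable.

For $t>0$ let $\Omega_t=\{e:M_\delta F(e)>t\}$. Choose a maximal $\delta^2$-separated subset of $\Omega_t$, with $N$ elements, say. Then the arc length of $\Omega_t$ satisfies $\sigma(\Omega_t)\lesssim N\delta^2$. In each chosen direction take a tube $T_i$ on which the average of $|F|$ exceeds $t$. By Hölder's inequality and (2),
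$$t\,\delta^3N\lesssim\int|F|\sum_i\mathbf 1_{T_i}\le\Big\|\sum_i\mathbf 1_{T_i}\Big\|_{3/2}\lesssim\big(L^{7/2}\delta^3N\big)^{2/3}.$$
Thus $\delta^3N\lesssim L^7t^{-3}$, and so $\sigma(\Omega_t)\lesssim\delta^{-1}L^7t^{-3}$. Consequently
$$\|M_\delta F\|_{L^3(S^1)}^3=\int_0^{C/\delta}3t^2\sigma(\Omega_t)\,dt\lesssim1+\delta^{-1}L^7\int_1^{C/\delta}\frac{dt}t\lesssim\delta^{-1}L^8.$$
This proves (1). $\square$

Since $(\log(2/\delta))^{8/3}\le C_\varepsilon\delta^{-\varepsilon}$ on $(0,1)$, we obtain the main theorem of [FPW]: for all $\varepsilon>0$ and $0<\delta<1$,
$$\|M_\delta F\|_{L^3(S^1)}\le C(\varepsilon)\,\delta^{-1/3-\varepsilon}\,\|F\|_{L^3(\mathbb H^1)}.$$
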